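\documentclass[10pt]{amsart}
\usepackage{amssymb}
\usepackage{ytableau}
\usepackage{hyperref}
\ytableausetup{smalltableaux}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\theoremstyle{remark}
\newtheorem{example}[lemma]{Example}
\numberwithin{equation}{section}

\newcommand\Fq{\mathbf F_q}
\newcommand\T{\mathcal T}
\newcommand\qbin[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}_q}

\title[Subspace Profiles, One Coordinate at a Time]{Subspace Profiles under Regular Diagonal Matrices, One Coordinate at a Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the formula of Prasad and Ram for the number of subspaces of a finite vector space that have a given profile under a regular diagonal matrix. A subspace is built up one coordinate at a time, and at each step the choices are counted by the linear functionals that vanish on the intersection of two subspaces. The steps supply the factors of the formula one by one. The same argument gives the refinements by pivots and by partial profiles.
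\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper gives a short proof of the theorem of Prasad and Ram \cite{PR} that counts subspaces over a finite field by means of standard tableaux. Write $T_{ij}$ for the entry of a tableau $T$ in row $i$ and column $j$. Following \cite{PR}, for each cell $(i,j)$ with $j\geq 2$ put
\[
  c_{ij}(T)=\#\{i'\geq i\mid T_{i',j-1}<T_{ij}\}.
\]
Let $c_q(T)$ be the product of $[c_{ij}(T)]_q$ over these cells, where $[c]_q=(q^c-1)/(q-1)$. Let $b_\lambda(q)$ be the sum of $c_q(T)$ over the standard tableaux of shape $\lambda$.

\begin{definition}
Let $\Delta$ be a linear operator on $\Fq^n$. For a subspace $W$, set $W_0=0$ and
\[
  W_j=W+\Delta W+\dotsb+\Delta^{j-1}W\qquad(j\geq1).
\]
The \emph{profile} of $W$ is the sequence $\mu=(\mu_1,\mu_2,\dotsc)$ with $\mu_j=\dim W_j-\dim W_{j-1}$. Its initial segments $(\mu_1,\dotsc,\mu_k)$ are the \emph{partial profiles} of $W$.
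\end{definition}

Bender, Coley, Robbins and Rumsey \cite{BCRR} asked for the number $\sigma_n(\mu)$ of subspaces with profile $\mu$. Suppose that $\Delta$ is \emph{regular diagonal}, that is, diagonal with distinct diagonal entries. The main theorem of \cite{PR} (Theorem~\ref{thm:main} below) states that for each partition $\mu$, with conjugate $\mu'$,
\begin{equation}\label{eq:main}
  \sigma_n(\mu)=\binom{n}{|\mu|}(q-1)^{\sum_{j\geq2}\mu_j}\,q^{\sum_{j\geq2}\binom{\mu_j}{2}}\,b_{\mu'}(q).
\end{equation}

The proof in \cite[\S\S4.2--4.3]{PR} removes the whole first column of a tableau at each step. The echelon form of $W$ is rearranged as $(I\mid X)$, and $X$ is replaced by $Y=X\Delta_2-\Delta_1X$, where $\Delta_1$ and $\Delta_2$ are the diagonal blocks of $\Delta$. Two rounds of block row operations determine the profile of the row space of $Y$. The staircase-shaped matrices $Y$ with a given row space are then counted, and the resulting recursion over sets of pivots is solved. Ram and Schlosser \cite{RS} extended the formula to all diagonal matrices, again working with echelon forms. Ram \cite{Ram} solved the problem for every operator by means of symmetric functions, taking the diagonal case as an input.

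We remove a single cell at each step, by deleting the last coordinate of $\Fq^n$. Subtracting a scalar from $\Delta$ does not change the spaces $W_j$, so we may assume that $\Delta$ kills this coordinate. The only linear algebra left to do is one application of the second isomorphism theorem (Lemma~\ref{lem:lifts}). No matrices are reduced or counted, and the induction step is a multiplication by a single factor, with no sum over pivots.

Several ingredients have earlier sources. Sorting subspaces by their image under deletion of a coordinate is a classical proof of the $q$-Pascal rule. Growing a partition one cell at a time, with differences of powers of $q$ as weights, is the method used by Kirillov \cite{Kirillov} and Borodin \cite{Borodin} for Jordan types of triangular matrices; see also Yip \cite[\S2]{Yip}. Prasad and Ram remove the largest entry of a tableau to obtain a recursion for $b_\lambda(q)$ \cite[\S3.4]{PR}, but do not interpret that recursion in terms of subspaces. The tableau that we attach to a subspace is implicit in their recursion over pivots. Finally, under the correspondence of Martin and Hermann \cite{MH} between linear systems and vector bundles on the projective line, adjoining an eigenvalue is related to a Hecke modification. Such modifications are counted by Alvarenga and Mo\c{c}o \cite{AM} using Hall algebras. Our contribution is the direct count in Lemma~\ref{lem:lifts} and the deduction of \eqref{eq:main} from it. No result from these papers is used in the proofs.

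Section~\ref{sec:profiles} contains the entire proof of \eqref{eq:main} and of its refinement by pivots. Section~\ref{sec:further} is not needed for that proof. It applies the same step to partial profiles, to $q$-Stirling numbers and to repeated eigenvalues.

\section{Counting subspaces by profile}\label{sec:profiles}

Let $\Delta$ be a regular diagonal $n\times n$ matrix over $\Fq$, and let $[n]=\{1,\dotsc,n\}$. An index $r\in[n]$ is a \emph{pivot} of a subspace if some vector in the subspace has its first non-zero coordinate in position $r$. A subspace of dimension $m$ has exactly $m$ pivots. A \emph{tableau in $[n]$} is a filling of a Young diagram by distinct elements of $[n]$ that increase along rows and down columns. Partitions are padded with zeros, and we abbreviate
\[
  \kappa(\mu)=(q-1)^{\sum_{j\geq2}\mu_j}\,q^{\sum_{j\geq2}\binom{\mu_j}{2}}.
\]

\begin{theorem}[Prasad and Ram]\label{thm:main}
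Let $\mu$ be a partition. The number of subspaces of $\Fq^n$ with profile $\mu$ is $\binom n{|\mu|}\kappa(\mu)\,b_{\mu'}(q)$. The number of these whose set of pivots is $C$ equals $\kappa(\mu)\sum_T c_q(T)$, where $T$ runs over the tableaux in $[n]$ of shape $\mu'$ with first column $C$.
\end{theorem}

We will show that each term $\kappa(\mu)c_q(T)$ counts a set of subspaces (Theorem~\ref{thm:tableau}).

\subsection{Lifts of a subspace}

Let $n\geq 1$. Write $\Fq^n=\Fq^{n-1}\times\Fq$, let $p$ be the projection onto the first factor, and let $e=(0,1)$. Let $D$ be $\Delta$ with its last row and column deleted, so that $p\Delta=Dp$. For $U\subseteq\Fq^{n-1}$, the spaces $U_j$ and the profile are taken with respect to $D$.

\begin{definition}
A \emph{lift} of $U$ is a subspace $W\subseteq\Fq^n$ with $p(W)=U$. Its \emph{level} is the least $j$ such that $e\in W_j$, or $\infty$ if there is no such $j$.
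\end{definition}

\begin{lemma}\label{lem:lifts}
Let $U$ have profile $\nu$. For each $j\geq1$, exactly $q^{\nu_j}$ lifts of $U$ have level greater than $j$. The number of lifts of level $j$ is
\[
  \begin{cases}
    1&\text{if } j=1 \text{ or } j=\infty,\\
    q^{\nu_{j-1}}-q^{\nu_j}&\text{otherwise.}
  \end{cases}
\]
\end{lemma}

\begin{proof}
Subtracting the same scalar from $\Delta$ and $D$ changes none of the spaces $W_j$ and $U_j$. We may therefore assume that $\Delta(u,t)=(Du,0)$. Then $D$ is invertible, because the diagonal entries of $\Delta$ are distinct.

The only lift containing $e$ is $U\times\Fq$. The other lifts are the graphs $W=\{(u,f(u))\mid u\in U\}$ of the linear functionals $f$ on $U$. For such a graph, $\Delta^iW=D^iU\times0$ whenever $i\geq1$, so
\begin{equation}\label{eq:Wj}
  W_j=\{(u-v,f(u))\mid u\in U,\ v\in DU_{j-1}\}.
\end{equation}
Thus $e\notin W_j$ if and only if $f$ vanishes on $U\cap DU_{j-1}$. Since $U+DU_{j-1}=U_j$, we have
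\begin{equation}\label{eq:iso}
  U/(U\cap DU_{j-1})\cong U_j/DU_{j-1}.
\end{equation}
As $D$ is invertible, this space has dimension $\dim U_j-\dim U_{j-1}=\nu_j$. Hence there are $q^{\nu_j}$ such functionals. The remaining counts follow by taking differences and noting that $\nu_j=0$ for large $j$.
\end{proof}

\subsection{The tableau of a subspace}

\begin{definition}
For $W\subseteq\Fq^n$, let $\T(W)$ be the top-justified array whose $j$th column lists, in increasing order, the pivots of $W_j$ that are not pivots of $W_{j-1}$.
\end{definition}

The column lengths of $\T(W)$ form the profile of $W$, and its first column consists of the pivots of $W$.

\begin{example}
Let $W$ be spanned by $(1,1,0,0)$ and $(0,0,1,1)$. Its pivots are $1$ and $3$, and $W_2=\Fq^4$. So $\T(W)=\ytableaushort{12,34}$.
\end{example}

\subsection{Subspaces with a given tableau}

\begin{theorem}\label{thm:tableau}
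The array $\T(W)$ is always a tableau in $[n]$. For each tableau $T$ in $[n]$, the number of subspaces $W\subseteq\Fq^n$ with $\T(W)=T$ is
\[
  w(T):=\prod_{(i,j)}q^{i-1}\bigl(q^{c_{ij}(T)}-1\bigr),
\]
the product being over the cells of $T$ with $j\geq2$.
\end{theorem}

\begin{proof}
We use induction on $n$, the case $n=0$ being trivial. Let $W$ be a lift of $U$, and let $\nu$ be the profile of $U$. Since $p(W_j)=U_j$, the pivots of $W_j$ are those of $U_j$, together with $n$ if $e\in W_j$. Therefore, \emph{if $W$ has level $j$, then $\T(W)$ is $\T(U)$ with $n$ appended to column $j$}, where nothing is appended if $j=\infty$. When $1<j<\infty$, the existence of a lift of level $j$ forces $\nu_{j-1}>\nu_j$ by Lemma~\ref{lem:lifts}. So in every case $\T(W)$ is again a tableau.

Now fix $T$. Let $j$ be the column containing $n$, with $j=\infty$ if there is none. Let $T^-$ be $T$ with $n$ erased, and let $\nu$ list the column lengths of $T^-$. The subspaces with tableau $T$ are the lifts of level $j$ of the $w(T^-)$ subspaces with tableau $T^-$, all of which have profile $\nu$. Since $n$ is not smaller than any entry, each cell of $T^-$ contributes the same factor to $w(T)$ as to $w(T^-)$.

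If $j=1$ or $j=\infty$, then each of these subspaces has one lift of level $j$, and $w(T)=w(T^-)$. Otherwise $n$ lies in row $i=\nu_j+1$ and exceeds all $\nu_{j-1}$ entries of column $j-1$, so $c_{ij}(T)=\nu_{j-1}-\nu_j$. The number of lifts of level $j$ is then
\[
  q^{\nu_{j-1}}-q^{\nu_j}=q^{i-1}\bigl(q^{c_{ij}(T)}-1\bigr),
\]
which is the remaining factor of $w(T)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If $T$ has shape $\mu'$, then $i$ runs from $1$ to $\mu_j$ in column $j$, so $w(T)=\kappa(\mu)c_q(T)$. Summing over the tableaux of this shape with first column $C$ gives the second assertion. For the first, sum over all tableaux in $[n]$ of shape $\mu'$. Each is obtained from a unique standard tableau by one of the $\binom n{|\mu|}$ increasing relabellings of its entries, and such a relabelling preserves $c_q$.
\end{proof}

\begin{example}
Let $n=4$ and $\mu=(2,2)$. A subspace with tableau $\ytableaushort{12,34}$ is built by lifts of levels $1,2,1,2$, in $1\cdot(q-1)\cdot1\cdot(q^2-q)$ ways. A subspace with tableau $\ytableaushort{13,24}$ is built by lifts of levels $1,1,2,2$, in $1\cdot1\cdot(q^2-1)(q^2-q)$ ways. Hence $\sigma_4(\mu)=q(q-1)^2(q+2)$.
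\end{example}

\section{Further applications of lifting}\label{sec:further}

\subsection{Partial profiles}

Fix $k\geq1$. For a tableau $T$ in $[n]$ with at most $k$ columns, let $\gamma_n(T)$ be the number of pairs $c<r$ in $[n]$ such that $c$ lies in column $k$ of $T$ and $r$ does not occur in $T$.

\begin{theorem}\label{thm:partial}
The number of subspaces $W\subseteq\Fq^n$ for which the first $k$ columns of $\T(W)$ form $T$ is $w(T)\,q^{\gamma_n(T)}$.
\end{theorem}

\begin{proof}
We use induction on $n$, with $T^-$ and $\nu$ as in the proof of Theorem~\ref{thm:tableau}. Every subspace counted for $T$ is a lift of a subspace $U$ counted for $T^-$, and the profile of each such $U$ begins with $\nu_1,\dotsc,\nu_k$.

If $n$ lies in column $j$ of $T$, we need the lifts of level $j$. As before, each $U$ has $w(T)/w(T^-)$ of them, and here $\gamma_n(T)=\gamma_{n-1}(T^-)$. If $n$ does not occur in $T$, we need the lifts of level greater than $k$. Each $U$ has $q^{\nu_k}$ of them by Lemma~\ref{lem:lifts}, and here $T=T^-$ and $\gamma_n(T)=\gamma_{n-1}(T^-)+\nu_k$.
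\end{proof}

Summing over $T$ gives the two formulas for partial profiles in \cite[\S4.5]{PR}.

\begin{corollary}
For a partition $\mu=(\mu_1,\dotsc,\mu_k)$, exactly
\[
  \kappa(\mu)\sum_T c_q(T)\,q^{\gamma_n(T)}
\]
subspaces of $\Fq^n$ have partial profile $\mu$, where $T$ runs over the tableaux in $[n]$ of shape $\mu'$. Those with set of pivots $C$ are counted by the terms in which $T$ has first column $C$.
\end{corollary}

\subsection{\texorpdfstring{$q$}{q}-Stirling numbers}

Define $S_q(r,m)$ by $S_q(0,m)=\delta_{0m}$ and
\[
  S_q(r,m)=S_q(r-1,m-1)+[m]_q\,S_q(r-1,m)\qquad(r\geq1),
\]
with the value $0$ when an argument is negative. In \cite[\S4.6]{PR}, the next result is deduced from \eqref{eq:main} and an identity for tableaux. It follows directly from Lemma~\ref{lem:lifts}.

\begin{corollary}
Let $N(n,r,m)$ be the number of $m$-dimensional subspaces of $\Fq^n$ that generate a $\Delta$-invariant subspace of dimension $r$. Then
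\[
  N(n,r,m)=\binom nr(q-1)^{r-m}S_q(r,m).
\]
\end{corollary}

\begin{proof}
A subspace of dimension $m$ has one lift of level $\infty$, which changes neither $r$ nor $m$. It has one lift of level $1$, which raises both by one. Its other $q^m-1$ lifts raise $r$ by one and preserve $m$. Hence
\[
  N(n,r,m)=N(n-1,r,m)+N(n-1,r-1,m-1)+(q^m-1)N(n-1,r-1,m).
\]
The stated expression satisfies this recurrence, by Pascal's rule and the definition of $S_q$. It agrees with $N$ when $n=0$.
\end{proof}

\subsection{Repeated eigenvalues}

A whole eigenspace can also be adjoined in one step. In this subsection, let $\Delta=D\oplus aI$ act on $V\times E$, where $\dim E=d$ and $D$ is any operator on the finite $\Fq$-vector space $V$ that does not have $a\in\Fq$ as an eigenvalue. Lifts are taken along the projection onto $V$.

\begin{proposition}\label{prop:repeated}
Let $U\subseteq V$ have profile $\nu$. Each lift of $U$ has profile $\nu+\alpha$ for some sequence $\alpha$ of non-negative integers with sum $|\alpha|\leq d$. For each such $\alpha$, the number of lifts with profile $\nu+\alpha$ is
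\[
  \frac{[d]_q!}{[d-|\alpha|]_q!\,\prod_{j\geq1}[\alpha_j]_q!}\;
  \prod_{j\geq2}\prod_{i=0}^{\alpha_j-1}\bigl(q^{\nu_{j-1}}-q^{\nu_j+i}\bigr),
\]
where $[m]_q!=[1]_q\dotsm[m]_q$.
\end{proposition}

\begin{proof}
We may assume that $a=0$, so that $D$ is invertible. For a lift $W$, put $E_j=\{x\in E\mid(0,x)\in W_j\}$. Then $\dim W_j=\dim U_j+\dim E_j$, so $W$ has profile $\nu+\alpha$ with $\alpha_j=\dim E_j/E_{j-1}$. The first factor in the formula counts the flags $0=E_0\subseteq E_1\subseteq\dotsb$ in $E$ with these dimensions. Fix one such flag.

The lifts with the given $E_1$ are the spaces $\{(u,x)\mid u\in U,\ x\in f(u)\}$, one for each linear map $f\colon U\to E/E_1$. As in \eqref{eq:Wj}, such a lift has the given flag if and only if $f(K_j)=E_j/E_1$ for all $j\geq 1$, where $K_j=U\cap DU_{j-1}$. By \eqref{eq:iso}, $K_j$ has codimension $\nu_j$ in $U$, so these spaces increase from $K_1=0$ to $U$.

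Let $j\geq2$, and suppose that $f$ has been chosen on $K_{j-1}$. On a complement of $K_{j-1}$ in $K_j$, it may be any map to $E_j/E_1$ that induces a surjection onto $E_j/E_{j-1}$. The number of these maps is
\[
  q^{(\nu_{j-1}-\nu_j)(\alpha_2+\dotsb+\alpha_{j-1})}\prod_{i=0}^{\alpha_j-1}\bigl(q^{\nu_{j-1}-\nu_j}-q^i\bigr).
\]
Multiply over $j\geq 2$. The exponents of the leading powers of $q$ add up to $\sum_{j\geq2}\alpha_j\nu_j$, which gives the stated formula.
\end{proof}

When $|\alpha|=d$ and $\mu=\nu+\alpha$, the number in Proposition~\ref{prop:repeated} equals
\[
  \frac{\kappa(\mu)}{\kappa(\nu)}\cdot\frac{[d]_q!}{[\mu_1-\nu_1]_q!}\prod_{j\geq2}\qbin{\nu_{j-1}-\nu_j}{\mu_j-\nu_j}.
\]
Summing over $U$ therefore recovers the recurrence of Ram and Schlosser \cite{RS} for arbitrary diagonal matrices, in the form stated in \cite[\S3]{Ram}.

\begin{thebibliography}{9}

\bibitem{AM}
R.~Alvarenga and L.~Mo\c{c}o, \emph{Hall algebras and Hecke modifications of vector bundles}, arXiv:2506.00186.

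\bibitem{BCRR}
E.~A. Bender, R.~Coley, D.~P. Robbins and H.~Rumsey, Jr., \emph{Enumeration of subspaces by dimension sequence}, J. Combin. Theory Ser. A \textbf{59} (1992), 1--11.

\bibitem{Borodin}
A.~M. Borodin, \emph{Limit Jordan normal form of large triangular matrices over a finite field}, Funct. Anal. Appl. \textbf{29} (1995), 279--281.

\bibitem{Kirillov}
A.~A. Kirillov, \emph{Variations on the triangular theme}, Amer. Math. Soc. Transl. Ser. 2 \textbf{169} (1995), 43--73.

\bibitem{MH}
C.~Martin and R.~Hermann, \emph{Applications of algebraic geometry to systems theory: the McMillan degree and Kronecker indices of transfer functions as topological and holomorphic system invariants}, SIAM J. Control Optim. \textbf{16} (1978), 743--755.

\bibitem{PR}
A.~Prasad and S.~Ram, \emph{Set partitions, tableaux, and subspace profiles under regular diagonal matrices}, European J. Combin. \textbf{124} (2025), Paper No. 104060; arXiv:2112.00479.

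\bibitem{Ram}
S.~Ram, \emph{Subspace profiles over finite fields and $q$-Whittaker expansions of symmetric functions}, arXiv:2309.16607.

\bibitem{RS}
S.~Ram and M.~J. Schlosser, \emph{Diagonal operators, $q$-Whittaker functions and rook theory}, Combinatorial Theory \textbf{5} (2025), no.~4, Paper No. 11; arXiv:2309.06401.

\bibitem{Yip}
M.~Yip, \emph{Rook placements and Jordan forms of upper-triangular nilpotent matrices}, Electron. J. Combin. \textbf{25} (2018); arXiv:1703.00057.

\end{thebibliography}
\end{document}
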